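\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZT}{\Z_{\T}}

\begin{document}

\title{Abelian groups with free duals of every possible rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Subgroups of $\Z^\omega$, dual groups, free abelian groups,
$\N$-compact spaces, Jech--Kunen trees.}

\begin{abstract}
G.\,M.\,Bergman found a subgroup of $\Z^\omega$ whose dual is free of
rank $c=2^{\aleph_0}$, and asked whether the rank can be larger.
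Explicit subgroups are shown to have duals free of the largest
possible rank, $2^c$.
More generally, the ranks of the free duals of subgroups of $\Z^\omega$
are shown to be exactly the cardinalities of the closed subsets of
$\omega^c$.
Whether these include all cardinals $\leq 2^c$ is independent of ZFC.
Up to the addition of a free summand of countable rank, the duals of
subgroups of $\Z^\omega$, free or not, are exactly the closed subgroups
of $\Z^c$.
\end{abstract}
\maketitle

\section*{Introduction.}
Write $A^*=\mathrm{Hom}(A,\Z)$ for the dual of an abelian group $A$,
and $c$ for $2^{\aleph_0}$.
Specker \cite{Specker} proved that $(\Z^\omega)^*$ is free on the
coordinate projections, and Blass, Irwin and Schlitt \cite{BIS} asked
whether passing to a subgroup of $\Z^\omega$ can produce a free dual of
uncountable rank.
Bergman \cite[Theorem~9, Corollary~10]{Bergman} showed that it can,
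obtaining rank $c$.
He asked whether the trivial upper bound $2^c$, or any rank above $c$,
is attained \cite[Question~11]{Bergman}.
I know of no earlier example of rank above $c$.
Here we show that $2^c$ is attained, and determine all the ranks that
occur.

In \S\ref{S.first} we give explicit subgroups of $\Z^\omega$ whose duals
are free on the set of all ultrafilters on $\omega$.
One of them appears in \cite[\S6]{Bergman}, where its dual is not
computed.

In \S\S\ref{S.setting}--\ref{S.free} we prove a general theorem.
Give $\Z$ any nondiscrete metrizable group topology, and let $X$ be any
closed subspace of a power of the discrete space $\omega$.
Then the group of continuous maps $X\to\Z$ has dual free on the points
of $X$ (Theorem~\ref{T.free}).
This answers a second question from \cite[\S6]{Bergman}.

From it we deduce in \S\ref{S.ranks} our main result,
Theorem~\ref{T.ranks}:
\emph{$\Z^\omega$ has a subgroup with dual free of rank $\kappa$ if and
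only if $\omega^c$ has a closed subset of cardinality $\kappa$.}
For infinite $\kappa$, this holds as soon as some abelian group of
cardinality $\leq c$ has a dual of cardinality $\kappa$, and the
subgroup can then be taken to be a pure subring.
In \S\ref{S.gaps} we find that ZFC does not decide whether every
$\kappa\leq 2^c$ occurs.
\S\ref{S.nonfree} treats duals that need not be free.

(Duals of groups of continuous functions into the \emph{discrete} group
$\Z$ were studied by Eda and Ohta \cite{EO}.
There, an infinite compact subset of the domain puts a copy of
$\Z^\omega$ into the dual, and so prevents freeness.
Bergman avoids this obstacle by refining the topology of the domain.
We coarsen the topology of the codomain instead, while keeping his
method of testing a homomorphism on groups of sequences mapped into the
given group.)

\section{An example of rank $2^c$.}\label{S.first}

We need two elementary lemmas, both of which will be used again.
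The first is the arithmetic step in a familiar kind of argument
(cf.\ \cite{Specker}, \cite{Dudley}).

\begin{lemma}\label{L.descent}
There are no sequences of integers $(m_n)$, $(r_n)$, $(t_n)$ such that
for all $n\in\omega$,
\[
m_n\neq 0,\qquad r_n\geq |m_n|+2,\qquad t_n=m_n+r_n\,t_{n+1}.
\]
\end{lemma}

\begin{proof}
As $r_n$ does not divide $m_n$, no $t_n$ is zero.
Hence $|t_n|\geq(|m_n|+2)\,|t_{n+1}|-|m_n|\geq 2\,|t_{n+1}|$, and the
$|t_n|$ form a strictly decreasing sequence of positive integers.
\end{proof}

If $\U$ is an ultrafilter of a Boolean algebra of sets $\A$, let
$\delta_\U:\A\to\Z$ be $1$ on members of $\U$ and $0$ elsewhere.
Among finitely many distinct ultrafilters, each has a member belonging
to none of the others, so the $\delta_\U$ are linearly independent.

\begin{lemma}\label{L.measure}
Let $\mu:\A\to\Z$ be finitely additive, and suppose that
\begin{equation}\label{d.disjoint}
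\text{in every pairwise disjoint family in $\A$, only finitely many
sets $U$ have $\mu(U)\neq0$.}
\end{equation}
Then $\mu$ is a finite $\Z$-linear combination of functions $\delta_\U$.
\end{lemma}

\begin{proof}
Call $U\in\A$ \emph{null} if $\mu$ vanishes on every member of $\A$
contained in $U$.
The null sets form an ideal $\mathcal N$, and $\mu$ factors through
$\A/\mathcal N$.
If that Boolean algebra were infinite, it would contain an infinite
sequence of pairwise disjoint nonzero elements.
Choosing representatives, and removing from each the union of the
earlier ones, we would get infinitely many pairwise disjoint non-null
sets.
Each has a subset on which $\mu$ is nonzero, contrary
to~(\ref{d.disjoint}).

So $\A/\mathcal N$ is finite, and $\mu$ is a linear combination of the
$\delta_\U$ for the ultrafilters determined by its atoms.
\end{proof}

\begin{definition}\label{D.Gb}
Let $b:\omega\to\omega\cup\{\infty\}$ satisfy $b(n)\to\infty$.
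Let $K_b$ be the set of $g\in\Z^\omega$ such that each $g(n)$ is either
$0$, or $2^j$ for a natural number $j\leq b(n)$.
Let $G_b$ be the subgroup of $\Z^\omega$ generated by $K_b$.
\end{definition}

The characteristic function $1_U$ of every $U\subseteq\omega$ lies in
$K_b$, so $G_b$ contains the group $B$ of bounded sequences.
Each $g\in K_b$ has the form $1_U+2g'$, with $U=g^{-1}(1)$ and
$g'\in K_b$.
Hence
\begin{equation}\label{d.div}
G_b\ =\ B+2\,G_b.
\end{equation}

The set $\{0,1,2,4,8,\dots\}$ is compact in the $2$-adic topology.
So for every ultrafilter $\U$ on $\omega$, each $g\in K_b$, and hence
each $g\in G_b$, has a $2$-adic limit along $\U$ which lies in $\Z$.
Call this limit $h_\U(g)$.
Then $h_\U\in G_b^*$, and $h_\U(1_U)=\delta_\U(U)$.

\begin{theorem}\label{T.first}
The group $G_b^*$ is free on the maps $h_\U$, where $\U$ ranges over all
ultrafilters on $\omega$.
In particular, it is free of rank $2^c$.
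\end{theorem}

\begin{proof}
The $h_\U$ are linearly independent because the $\delta_\U$ are, and
there are $2^c$ of them \cite[Theorem~3.6.11]{Engelking}.
Given $a\in G_b^*$, put $\mu(U)=a(1_U)$ for $U\subseteq\omega$.
We claim that $\mu$ satisfies~(\ref{d.disjoint}).

If not, take an infinite disjoint family of sets on each of which $\mu$
is nonzero.
For any $k$, only finitely many members of the family contain a point at
which $b<k$.
So we can choose recursively natural numbers $0=k_0<k_1<\dots$ and
distinct members $U_0,U_1,\dots$ of the family such that
\[
b\geq k_n\ \text{ on } U_n,\qquad
2^{k_{n+1}-k_n}\geq|\mu(U_n)|+2.
\]
The elements $y_n=\sum_{j\geq n}2^{k_j-k_n}\,1_{U_j}$ then belong to
$K_b$, and $y_n=1_{U_n}+2^{k_{n+1}-k_n}\,y_{n+1}$.
Applying $a$ to these equations contradicts Lemma~\ref{L.descent}.
This proves the claim.

By Lemma~\ref{L.measure}, some linear combination $h$ of the $h_\U$
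agrees with $a$ at every $1_U$, and hence on $B$.
By~(\ref{d.div}), the image of $a-h$ is a $2$-divisible subgroup of
$\Z$, so $a=h$.
\end{proof}

When $b$ is identically $\infty$, the group $G_b$ is a subring of
$\Z^\omega$ invariant under all permutations of $\omega$.
It is the group $G_S$ of \cite[\S6]{Bergman}, for $S$ the set of powers
of~$2$.
When $b$ is finite-valued, $G_b$ is generated by a compact subset of
$\Z^\omega$, and its members are $O(2^{b(n)})$.
So the rate of growth can be as slow as we like.
Some growth is necessary: every subgroup of $B$ is free
\cite{Noebeling}, so its dual is a direct power of $\Z$, which is free
only when its rank is finite.

\section{A coarser topology on $\Z$.}\label{S.setting}

To prescribe the rank, we need to be able to replace the space of
ultrafilters by other spaces, including noncompact ones.

In this section and the next, $\T$ is a nondiscrete metrizable group
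topology on $\Z$, and $\ZT$ is the resulting topological group.
Fix a translation-invariant metric bounded by $1$ that induces $\T$, and
write $\|k\|$ for the distance from $k$ to $0$.
For a topological space $X$, let $C(X,\ZT)$ be the group of continuous
maps $X\to\ZT$.
It contains all locally constant functions, and is closed under uniform
limits.

We shall use two results on homomorphisms to $\Z$.
Let $e_n\in\Z^\omega$ be the characteristic function of $\{n\}$.
The first result is a consequence of \cite[Satz~III]{Specker}:
\begin{equation}\label{d.Specker}
\text{A homomorphism $\Z^\omega\to\Z$ that annihilates every $e_n$ is
zero.}
\end{equation}
The second is a case of a theorem of Dudley \cite{Dudley}, whose proof
is short enough to include.

\begin{lemma}\label{L.Dudley}
If an abelian group $A$ is complete under a translation-invariant
metric, then every $a\in A^*$ vanishes on a neighborhood of $0$.
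\end{lemma}

\begin{proof}
Suppose not, and write $\rho(x)$ for the distance from $x$ to $0$.
Put $q_0=1$.
Given $q_n$, choose $x_n\in A$ with $a(x_n)\neq0$ and
$q_n\,\rho(x_n)\leq2^{-n}$, and put $r_n=|a(x_n)|+2$ and
$q_{n+1}=r_nq_n$.
The series $y_n=\sum_{j\geq n}(q_j/q_n)\,x_j$ converge, and
$y_n=x_n+r_n\,y_{n+1}$.
Applying $a$ contradicts Lemma~\ref{L.descent}.
\end{proof}

The group $\ZT$ itself is not complete, but we can build complete groups
from it.
For $f\in\Z^\omega$ let
\begin{equation}\label{d.rho}
\rho(f)\ =\ \sup_n\|f(n)\|\ +\ \sup\,\{2^{-n}\mid f(n)\neq0\},
\end{equation}
where the supremum of the empty set is $0$.
Then $\rho(f-f')$ is a translation-invariant metric on $\Z^\omega$.
A sequence converges to $f$ in this metric if and only if it converges
to $f$ uniformly with respect to $\|\ \|$, and in each coordinate is
eventually \emph{equal} to $f$.
The metric is complete, since a Cauchy sequence is eventually constant
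in each coordinate, and converges uniformly to the element formed from
these eventual values.

The same construction applies with any countably infinite set in place
of $\omega$.
Since the uniform limit of null sequences is null, and that of
continuous functions is continuous, Lemma~\ref{L.Dudley} applies to the
two closed subgroups
\begin{equation}\label{d.two}
N_\T=\{f\in\Z^\omega\mid \|f(n)\|\to0\}\subseteq\Z^\omega
\qquad\text{and}\qquad C(\ZT,\ZT)\subseteq\Z^\Z.
\end{equation}

Finally, recall that a space is called \emph{$\N$-compact} if it is
homeomorphic to a closed subspace of $\omega^I$ for some set $I$, where
$\omega$ is discrete and $\omega^I$ has the product topology.
Every compact zero-dimensional Hausdorff space is $\N$-compact.
We need only the following standard property of these spaces.

\begin{lemma}\label{L.point}
Let $X$ be $\N$-compact, and let $\U$ be an ultrafilter of the Boolean
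algebra of clopen subsets of $X$.
If every countable partition of $X$ into clopen sets has a member in
$\U$, then $\U$ consists of the clopen neighborhoods of some $x\in X$.
\end{lemma}

\begin{proof}
Take $X$ closed in $\omega^I$.
For each $i\in I$, the hypothesis gives $x(i)\in\omega$ such that
$\{y\in X\mid y(i)=x(i)\}\in\U$.
Every basic neighborhood of the resulting point $x\in\omega^I$ meets $X$
in a member of $\U$, hence in a nonempty set.
So $x\in X$, and $\U$ contains all clopen neighborhoods of $x$.
As these already form an ultrafilter, they make up all of $\U$.
\end{proof}

\section{Computing the dual of $C(X,\ZT)$.}\label{S.free}

Let $X$ be any topological space, and $G=C(X,\ZT)$.
For $x\in X$ let $h_x\in G^*$ be given by $h_x(g)=g(x)$.
For $a\in G^*$ let $\mu_a$ be the finitely additive function
$U\mapsto a(1_U)$ on the clopen subsets of $X$.
The next lemma takes the place of~(\ref{d.div}).

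\begin{lemma}\label{L.determined}
If $\mu_a=0$, then $a=0$.
\end{lemma}

\begin{proof}
First let $g\in G$ be locally constant.
Then $f\mapsto a(f\circ g)$ is a homomorphism $\Z^\Z\to\Z$.
It annihilates the characteristic function of each singleton, because
the fibers of $g$ are clopen.
By~(\ref{d.Specker}) it is zero, and taking $f=\mathrm{id}$ gives
$a(g)=0$.

Now let $g\in G$ be arbitrary.
The formula $f\mapsto a(f\circ g)$ still defines a homomorphism
$C(\ZT,\ZT)\to\Z$.
This vanishes on every locally constant $f$ by the preceding paragraph,
and on a neighborhood of $0$ by Lemma~\ref{L.Dudley}.
So to get $a(g)=0$, it is enough to show that $\mathrm{id}$ is a limit
of locally constant functions in the metric~(\ref{d.rho}).

Let $\eps>0$ and a finite set $E\subseteq\Z$ be given.
List $\Z$ as $z_0,z_1,\dots$, beginning with the members of $E$.
Choose a positive $\eta<\eps$ which is less than all distances between
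distinct members of $E$, and is not one of the countably many values of
$\|\ \|$.
The balls of radius $\eta$ are then clopen.
Let $f(z)$ be the first $z_i$ with $\|z-z_i\|<\eta$.
Each fiber of $f$ is such a ball with finitely many others removed, so
$f$ is locally constant.
Moreover, $f$ fixes each member of $E$, and $\|f(z)-z\|<\eps$ for all
$z$.
This is the required approximation.
\end{proof}

The following lemma is the one place where we use the nondiscreteness of
$\T$.

\begin{lemma}\label{L.disjoint}
For every $a\in G^*$, the function $\mu_a$
satisfies~\textup{(\ref{d.disjoint})}.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{d.null}
\text{every homomorphism $N_\T\to\Z$ annihilates all but finitely many
$e_n$.}
\end{equation}
Indeed, by Lemma~\ref{L.Dudley} there is an $\eps>0$ such that the
homomorphism annihilates all $f$ with $\rho(f)<\eps$.
As $\T$ is nondiscrete, some integer $k\neq0$ has $\|k\|<\eps/2$.
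For all large $n$ we have $\rho(k\,e_n)<\eps$, so $k\,e_n$, and with it
$e_n$, goes to~$0$.

Now let $U_0,U_1,\dots$ be pairwise disjoint clopen sets.
For $f\in N_\T$, the function $\sum_n f(n)\,1_{U_n}$ is the uniform
limit of its partial sums, so it belongs to $G$.
Applying~(\ref{d.null}) to $f\mapsto a(\sum_n f(n)\,1_{U_n})$, we see
that $\mu_a(U_n)=0$ for all but finitely many $n$.
\end{proof}

Putting these together, we get

\begin{theorem}\label{T.free}
Let $\T$ be a nondiscrete metrizable group topology on $\Z$.
Then $C(X,\ZT)^*$ is free for every topological space $X$.
If $X$ is $\N$-compact, the maps $h_x$ $(x\in X)$ form a basis.
\end{theorem}

\begin{proof}
By Lemmas~\ref{L.measure}, \ref{L.determined} and~\ref{L.disjoint}, the
map $a\mapsto\mu_a$ embeds $G^*$ in the free abelian group on the
$\delta_\U$, where $\U$ ranges over the ultrafilters of clopen sets.
So $G^*$ is free.

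Let $X$ be $\N$-compact.
Distinct points give distinct ultrafilters of clopen neighborhoods, so
the $h_x$ are linearly independent.
Given $a\in G^*$, write $\mu_a=\sum_{i=1}^k n_i\,\delta_{\U_i}$ with the
$\U_i$ distinct and the $n_i$ nonzero.
Fix $i$, and choose $W\in\U_i$ belonging to no other $\U_j$.

Suppose $X$ had a partition into clopen sets $V_m$ $(m\in\omega)$, none
of them in $\U_i$.
Then no $W\cap V_m$ would belong to any $\U_j$, so the homomorphism
\[
\Z^\omega\to\Z,\qquad
f\mapsto a\Bigl(\sum\nolimits_m f(m)\,1_{W\cap V_m}\Bigr)
\]
would annihilate every $e_m$.
(It is defined, since the sums shown are locally constant.)
But it sends the constant sequence $1$ to $\mu_a(W)=n_i\neq0$,
contradicting~(\ref{d.Specker}).

Hence by Lemma~\ref{L.point}, each $\U_i$ consists of the clopen
neighborhoods of a point $x_i$.
Lemma~\ref{L.determined} now gives $a=\sum_i n_i\,h_{x_i}$.
\end{proof}

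In \cite[\S6]{Bergman}, Bergman considers the group $G_\T$ of sequences
whose set of values has compact closure in $\ZT$.
He leaves open whether there is any $\T$ for which the limits along
ultrafilters span $G_\T^*$.

\begin{corollary}\label{C.GT}
For every nondiscrete metrizable group topology $\T$ on $\Z$, the group
$G_\T^*$ is free on the maps $g\mapsto\lim_\U g$, where $\U$ ranges over
the ultrafilters on $\omega$.

For every infinite cardinal $\lambda$, the group $\Z^\lambda$ has a
subgroup whose dual is free of rank $2^{2^\lambda}$.
\end{corollary}

\begin{proof}
Apply the theorem to the Stone--\v{C}ech compactification $\beta\lambda$
of the discrete space $\lambda$, which has $2^{2^\lambda}$ points.
Restriction to $\lambda$ identifies $C(\beta\lambda,\ZT)$ with the group
of functions $\lambda\to\ZT$ whose range has compact closure, and turns
evaluation at $\U$ into the limit along~$\U$.
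\end{proof}

(Metrizability cannot simply be dropped.
In the Bohr topology on $\Z$ all compact sets are finite
\cite{Glicksberg}, so there $G_\T=B$, whose dual is $\Z^c$.)

\section{The possible ranks.}\label{S.ranks}

If $X$ is separable, restriction to a countable dense set embeds
$C(X,\ZT)$ in $\Z^\omega$.
A closed subset of $\omega^c$ need not be separable, but we shall see
that it can be made so by adjoining countably many points, without
losing $\N$-compactness.

By the Hewitt--Marczewski--Pondiczery theorem
\cite[Theorem~2.3.15]{Engelking}, a product of at most $c$ separable
spaces is separable.
Listing a countable dense set with each member repeated infinitely
often, we see that
\begin{equation}\label{d.HMP}
\begin{minipage}[c]{.85\textwidth}
if $|I|\leq c$, there is a sequence $(d_n)_{n\in\omega}$ in $\omega^I$
such that every nonempty open set contains $d_n$ for infinitely many
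$n$.
\end{minipage}
\end{equation}
Such a sequence accumulates everywhere.
We remove the unwanted accumulation points by a device familiar from the
theory of realcompact spaces: we add coordinates that are unbounded near
them.

\begin{lemma}\label{L.separable}
Let $F$ be a closed subset of $\omega^I$, where $|I|\leq c$.
Then there is an $\N$-compact space $X$ with a countably infinite dense
set $Y$ of isolated points, such that $X-Y$ is homeomorphic to $F$.
\end{lemma}

\begin{proof}
Take $(d_n)$ as in~(\ref{d.HMP}), and let $\V$ be the family of clopen
subsets of $\omega^I$ disjoint from $F$.
Define $v_n\in\omega^\V$ by letting $v_n(V)=n+1$ if $d_n\in V$, and
$v_n(V)=0$ otherwise.
Put
\[
y_n\ =\ (d_n,\,e_n,\,v_n)\ \in\
\omega^I\times\omega^\omega\times\omega^\V.
\]
Let $Y=\{y_n\mid n\in\omega\}$, and let $X$ be the closure of $Y$.
Then $X$ is $\N$-compact, and the components $e_n$ show that the $y_n$
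are distinct and isolated in $X$.
We claim that
\[
X-Y\ =\ F\times\{0\}\times\{0\}.
\]

Let $(x,e,v)\in X-Y$.
Every neighborhood of this point contains infinitely many $y_n$.
A coordinate belonging to the second or third factor takes any given
nonzero value at no more than one $y_n$, so $e=0$ and $v=0$.
If $x\notin F$, then since $F$ is closed, $x$ lies in some $V\in\V$.
The points $(x',e',v')$ with $x'\in V$ and $v'(V)=0$ then form a
neighborhood of $(x,0,0)$ containing no $y_n$, which is impossible.
So $x\in F$.

Conversely, let $x\in F$.
Clearly $(x,0,0)\notin Y$.
Any neighborhood of $(x,0,0)$ contains one defined by conditions
\[
x'\in W,\qquad e'(0)=\dots=e'(m)=0,\qquad v'(V_1)=\dots=v'(V_k)=0,
\]
where $W$ is an open neighborhood of $x$ and $V_1,\dots,V_k\in\V$.
The open set $W-(V_1\cup\dots\cup V_k)$ contains $x$, so it contains
$d_n$ for some $n>m$.
For this $n$, the point $y_n$ satisfies all the conditions.
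So $(x,0,0)\in X$.
\end{proof}

We come to the main result.
Write $\Z^{(\omega)}$ for the group of sequences of finite support.

\begin{theorem}\label{T.ranks}
For an infinite cardinal $\kappa$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Z^\omega$ has a subgroup whose dual is free of rank
$\kappa$.
\item[(b)] Some abelian group of cardinality $\leq c$ has a dual of
cardinality $\kappa$.
\item[(c)] $\omega^c$ has a closed subset of cardinality $\kappa$.
\item[(d)] $\Z^\omega$ has a unital subring, pure as a subgroup and
containing $\Z^{(\omega)}$, whose dual is free on a set of $\kappa$ ring
homomorphisms.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are immediate.
For (b)$\Rightarrow$(c), note that $A^*$ is a closed subset of the
product $\Z^A$ of discrete copies of $\Z$, since each equation
$a(x+y)=a(x)+a(y)$ involves at most three coordinates.
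When $|A|\leq c$, the space $\Z^A$ is homeomorphic to a closed subspace
of $\omega^c$.

Assume~(c).
Lemma~\ref{L.separable} gives an $\N$-compact space $X$ of cardinality
$\kappa$ with a countably infinite dense set $Y$ of isolated points.
Let $\T$ be the $\Z$-adic topology, in which the subgroups $m\Z$ $(m>0)$
form a neighborhood basis at $0$.
This is a nondiscrete metrizable ring topology.
So $G=C(X,\ZT)$ is a ring, and by Theorem~\ref{T.free}, its dual is free
on the $\kappa$ ring homomorphisms $h_x$.

As $Y$ is dense, restriction embeds $G$ in $\Z^Y\cong\Z^\omega$.
As the points of $Y$ are isolated, the image contains all functions of
finite support.
To check purity, suppose that all values of $g\in G$ on $Y$ are
divisible by $m>0$.
Since $m\Z$ is closed in $\ZT$, we have $g(X)\subseteq m\Z$.
Division by $m$ is a continuous map $m\Z\to\ZT$, so $g/m\in G$.
This proves~(d).
\end{proof}

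Let $R$ denote the set of cardinals $\kappa$ such that some subgroup of
$\Z^\omega$ has dual free of rank $\kappa$.
All finite cardinals belong to $R$, so by the theorem, $R$ is precisely
the set of cardinalities of closed subsets of $\omega^c$.

\begin{corollary}\label{C.closure}
The set $R$ is closed under sums and products of at most $c$ terms.
In particular, it contains $\lambda$ and $2^\lambda$ for every
$\lambda\leq c$.
\end{corollary}

\begin{proof}
A product of at most $c$ closed subsets of $\omega^c$ is again
homeomorphic to such a subset, which gives the statement on products.

For sums, let $F_z$ $(z\in J)$ be nonempty closed subsets of $\omega^c$,
indexed by a subset $J$ of the Cantor set $2^\omega$.
Consider the points $(z,(k_w))$ of $2^\omega\times\omega^{2^\omega-J}$
such that for every $w\notin J$, the sequences $z$ and $w$ differ, and
first do so at position $k_w$.
These points form a closed set, which projects homeomorphically onto
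$J$.
Thus $J$ is homeomorphic to a closed subset of $\omega^c$ (as is well
known), and hence so is $J\times\prod_{w\in J}F_w$.
Pick $p_w\in F_w$ for each $w\in J$.
The points $(z,(x_w))$ of that product satisfying, for every $w\in J$,
the closed condition ``$z=w$ or $x_w=p_w$'' form a closed set of
cardinality $\sum_{z\in J}|F_z|$.

The last assertion follows because $1,2\in R$.
\end{proof}

\section{Are there gaps?}\label{S.gaps}

By Corollary~\ref{C.closure}, a cardinal $\leq2^c$ missing from $R$ must
lie strictly between $c$ and $2^c$.
Under the continuum hypothesis (CH), the question of which such
cardinals are missing turns out to be a much-studied question about
trees.
Following \cite{SJ}, by an \emph{$\omega_1$-tree} we mean a tree of
cardinality $\aleph_1$ and height $\omega_1$, with no further
restriction on its levels.
A \emph{branch} is a chain meeting every level.

\begin{lemma}\label{L.trees}
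Assume \textup{CH}, and let $\kappa>\aleph_1$.
Then $\kappa\in R$ if and only if some $\omega_1$-tree has exactly
$\kappa$ branches.
\end{lemma}

\begin{proof}
Let $F\subseteq\omega^{\omega_1}$ be closed, of cardinality $\kappa$.
The restrictions $x|\alpha$ $(x\in F,\ \alpha<\omega_1)$, ordered by
inclusion, form a tree, which by CH is an $\omega_1$-tree.
Its branches correspond to the functions $\omega_1\to\omega$ all of
whose proper initial segments extend to members of $F$.
Since $F$ is closed, these are just the members of $F$.

Conversely, let $T$ be an $\omega_1$-tree with $\kappa$ branches.
The downward closed chains of $T$ form a closed subset of $2^T$.
The uncountable ones are the branches, and by CH there are at most
$\aleph_1$ countable ones.
So this closed set has cardinality~$\kappa$.
\end{proof}

An $\omega_1$-tree whose number of branches is strictly between
$\aleph_1$ and $2^{\aleph_1}$ is called a \emph{Jech--Kunen tree}.
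Jech \cite{Jech} constructed a model of CH containing such a tree; in
it, $R$ has a member strictly between $c$ and $2^c$.
Kunen, starting from an inaccessible cardinal, constructed a model of CH
and $2^{\aleph_1}>\aleph_2$ containing none (see
\cite[Theorem~4.8]{Juhasz}, and the introduction to \cite{SJ}).
In that model $2^c>c^+$, and
\[
R\ =\ \{\kappa\mid\kappa\leq c\}\ \cup\ \{2^c\}.
\]

No large cardinal is needed merely to get a gap.
We use the standard argument, going back to Silver, which rests on the
following fact \cite[Lemma~4]{SJ}.
\begin{equation}\label{d.Silver}
\begin{minipage}[c]{.85\textwidth}
If forcing with a countably closed partial order adds a branch to an
$\omega_1$-tree $T$ of the ground model, then the full binary tree
$2^{<\omega_1}$ embeds in $T$ as a partially ordered set.
\end{minipage}
\end{equation}

\begin{theorem}\label{T.indep}
If \textup{ZFC} is consistent, it neither proves nor refutes the
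statement that for every $\kappa\leq2^c$, some subgroup of $\Z^\omega$
has dual free of rank $\kappa$.
\end{theorem}

\begin{proof}
Under the generalized continuum hypothesis, the statement holds by
Corollary~\ref{C.closure}.

Now start with a model $M$ of that hypothesis, and force with the
countable partial functions from $\omega_4$ to $2$, obtaining a model
$M''$.
This forcing is countably closed and has the $\aleph_2$-chain condition.
It preserves cardinals and CH, and makes $2^{\aleph_1}=\aleph_4$.
(See \cite[Chapters VII and VIII]{Kunen} for these facts and the
factorization used next.)

Let $T\in M''$ be an $\omega_1$-tree, with underlying set $\omega_1$.
By the chain condition, $T$ lies in the intermediate model $M'$ obtained
by restricting the generic function to some set of $\aleph_1$
coordinates belonging to $M$.
In $M'$ we have $2^{\aleph_1}=\aleph_2$, and $M''$ is a countably closed
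forcing extension of $M'$.
If all branches of $T$ lie in $M'$, there are at most $\aleph_2$ of
them.
Otherwise, by~(\ref{d.Silver}), $T$ contains a copy of $2^{<\omega_1}$,
a tree which is the same in both models.
Distinct members of $2^{\omega_1}$ in $M''$ then determine distinct
branches of $T$, so $T$ has $\aleph_4$ branches.

By Lemma~\ref{L.trees}, in $M''$ we have $\aleph_3\notin R$, although
$\aleph_3<2^c$.
\end{proof}

\section{Duals that need not be free.}\label{S.nonfree}

The equivalence of (a) and (b) in Theorem~\ref{T.ranks} says that, as
far as the size of the dual is concerned, subgroups of $\Z^\omega$ are
as general as arbitrary groups of cardinality $\leq c$.
We end by showing that nearly the same is true of the isomorphism type
of the dual.

Let $D$ be the group $N_\T$ of~(\ref{d.two}) for the $\Z$-adic topology.
Thus $f\in D$ if and only if each $m>0$ divides all but finitely many
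$f(n)$; this is the group studied by Blass and Irwin in \cite{BI}.
Clearly $\Z^\omega/D$ is torsion-free, and $D/\Z^{(\omega)}$ is
divisible.
The latter shows that a member of $D^*$ is determined by its values at
the $e_n$, so from~(\ref{d.null}) we recover the known fact that
\begin{equation}\label{d.D}
\text{$D^*$ is free on the coordinate projections.}
\end{equation}

The next lemma can be read off from Balcerzyk's description of
$\Z^\omega/\Z^{(\omega)}$ \cite{Balcerzyk}.
We give a direct proof, using~(\ref{d.HMP}) once more.

\begin{lemma}\label{L.embed}
Let $A$ be a torsion-free abelian group with $|A|\leq c$ and
$\bigcap_{m>0}mA=0$.
Then $A$ is isomorphic to a pure subgroup of $Q=\Z^\omega/D$.
\end{lemma}

\begin{proof}
For each prime $p$, choose $E_p\subseteq A$ mapping bijectively to a
basis of $A/pA$ over $\Z/p\Z$.
As $A$ is torsion-free, $E_p$ also gives a basis of $A/p^kA$ over
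$\Z/p^k\Z$ for every $k>0$.
Hence every function $E_p\to\omega$ extends to a homomorphism from $A$
to the $p$-adic integers $\Z_p$.
Take a sequence $(d_{p,n})_{n\in\omega}$ in $\omega^{E_p}$ as
in~(\ref{d.HMP}).
For each $n$, let $\varphi_n$ be a homomorphism from $A$ to
$\widehat\Z=\prod_p\Z_p$ whose $p$-th component extends $d_{p,n}$.

Given $x\in A$, choose $f\in\Z^\omega$ with
$f(n)\equiv\varphi_n(x)\pmod{n!\,\widehat\Z}$ for all $n$, and put
$\psi(x)=f+D$.
Any two choices of $f$ differ by a member of $D$, so $\psi$ is a
well-defined homomorphism $A\to Q$.

Suppose $x\notin pA$.
Modulo $pA$, write $x$ as a finite sum $\sum k_u\,u$ $(u\in E_p)$, where
some $k_u$ is prime to $p$.
The set of $d\in\omega^{E_p}$ for which $\sum k_u\,d(u)$ is prime to $p$
is open and nonempty.
Hence $f(n)$ is prime to $p$ for infinitely many $n$, and so
$\psi(x)\notin pQ$.

Since $Q$ is torsion-free, induction on the number of prime factors of
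$m$ now shows that $\psi(x)\in mQ$ implies $x\in mA$, for all $m>0$.
So the image of $\psi$ is pure, and its kernel lies in
$\bigcap_m mA=0$.
\end{proof}

In the following statement, $\Z^c$ has the product topology with $\Z$
discrete, and all isomorphisms are isomorphisms of abstract groups.

\begin{theorem}\label{T.duals}
The dual of every abelian group of cardinality $\leq c$ is isomorphic to
a closed subgroup of $\Z^c$.
For every closed subgroup $H$ of $\Z^c$, there is a pure subgroup $G$ of
$\Z^\omega$, containing $\Z^{(\omega)}$, such that
\[
G^*\ \cong\ H\oplus\Z^{(\omega)}.
\]

Hence an abelian group having a free direct summand of infinite rank is
isomorphic to the dual of a subgroup of $\Z^\omega$ if and only if it is
isomorphic to a closed subgroup of $\Z^c$.
\end{theorem}

\begin{proof}
The first assertion holds because $A^*$ is a closed subgroup of $\Z^A$.

Let $H\subseteq\Z^c$ be a closed subgroup.
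For each finite $E\subseteq c$, the projection $H_E\subseteq\Z^E$ of $H$
is free of finite rank, and since $H$ is closed,
$H\cong\varprojlim H_E$.
The group $A=\varinjlim H_E^*$ has cardinality $\leq c$, and
$A^*\cong\varprojlim H_E^{**}\cong H$.
Dividing $A$ by the intersection of the kernels of the members of $A^*$
does not change its dual.
So we may assume that $A$ embeds in a power of $\Z$, and hence satisfies
the hypotheses of Lemma~\ref{L.embed}.

Identify $A$ with a pure subgroup of $Q$, and let $G$ be its inverse
image in $\Z^\omega$.
Then $\Z^\omega/G\cong Q/A$ is torsion-free, so $G$ is pure.
From $G/D\cong A$ we get an exact sequence
\[
0\ \to\ A^*\ \to\ G^*\ \to\ D^*.
\]
The coordinate projections are defined on $G$, so by~(\ref{d.D}), the
last map is a split surjection.
Thus $G^*\cong A^*\oplus D^*\cong H\oplus\Z^{(\omega)}$.

Finally, if $H$ has a free direct summand of infinite rank, then
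$H\oplus\Z^{(\omega)}\cong H$.
\end{proof}

This leaves

\begin{question}
Which closed subgroups of $\Z^c$ having no free direct summand of
infinite rank are isomorphic to duals of subgroups of $\Z^\omega$?
\end{question}

\end{document}
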